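\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Assumptions}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_{\varepsilon}}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathscr A}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Relaxation for the Landau-Fermi-Dirac equation]{A short proof of exponential relaxation for the Landau-Fermi-Dirac equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
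Alonso, Bagland and Lods proved that solutions of the homogeneous Landau-Fermi-Dirac equation with hard potentials relax exponentially to the Fermi-Dirac statistics, uniformly for small values of the quantum parameter. We give a short proof of this theorem, with a larger rate and with a prefactor depending only on mass and energy. It rests on an entropy-entropy production inequality with absolute constants and on an elementary pointwise bound. No uniform estimate of higher moments or Sobolev norms is needed, and no spectral analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A homogeneous gas of fermions undergoing grazing collisions is described by the Landau-Fermi-Dirac (LFD) equation
\begin{equation}\label{LFD}
\partial_t f=\nabla\cdot\int_{\R^3}|v-v_*|^{\g+2}\,\Pi(v-v_*)\big(F_*\nabla f-F\,\nabla f_*\big)\dd v_*,\qquad f(0)=f_0,
\end{equation}
where $F=f(1-\e f)$. A star denotes evaluation at $v_*$, and $\Pi(z)$ is the orthogonal projection onto $z^\perp$. We consider hard potentials, $0<\g\le 1$. The quantum parameter $\e>0$ enforces the Pauli bound $0\le f\le\e^{-1}$. Mass, momentum and energy are conserved, and in a suitable frame
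\begin{equation}\label{moments}
\int f\dd v=\varrho>0,\qquad \int f\,v\dd v=0,\qquad \int f\,|v|^2\dd v=3\varrho E .
\end{equation}
If $\e<\frac{4\pi}{3}(5E)^{3/2}\varrho^{-1}$, exactly one Fermi-Dirac statistics
\[
\M(v)=\frac{a_\e e^{-b_\e|v|^2}}{1+\e\, a_\e e^{-b_\e|v|^2}},\qquad a_\e,\,b_\e>0,
\]
satisfies \eqref{moments}, see \cite[Proposition 3]{Lu}.

\subsection{Earlier work and the argument in a nutshell}
Exponential convergence to $\M$ for small $\e$ is the main result of Alonso, Bagland and Lods \cite[Theorem 1.5]{ABL}. Their proof combines uniform bounds on moments and weighted Sobolev norms, a spectral gap, its extension to polynomial weights, and an entropy estimate that brings the solution close to equilibrium.

The spectral part was removed by Alonso, Bagland, Desvillettes and Lods \cite{ABDL}, who proved a linear inequality between relative entropy and entropy production. Desvillettes \cite{Des} shortened that proof considerably, and Borsoni \cite{Bor} showed how to deduce such inequalities from their classical counterparts. For hard potentials, the constants in these inequalities involve higher moments and weighted integrability of $f$, for instance $\int f^2\langle v\rangle^{12}\dd v$ in \cite{Des}. The resulting proofs of convergence therefore still need the regularity theory of \cite{ABL}, and their rates depend on its constants.

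We go back to an older argument of Desvillettes and Villani \cite[Theorems 1 and 8]{DV2} for $\e=0$, also used in \cite[Section 6.2]{ABL}. It compares the entropy productions $\D_\g$, $\D_0$ and $\D_{-2}$ associated with the exponents $\g$, $0$ and $-2$. It gives only algebraic decay, because $\D_{-2}$ is bounded there by the Fisher information, which does not vanish at equilibrium. We modify it in two places.
\begin{enumerate}
\item Since $\Pi(z)z=0$, the quantity $\D_{-2}$ is in fact bounded by the \emph{relative} Fisher information. H\"older's inequality then gives a \emph{linear} estimate for $\D_\g$.
\item In the computation of $\D_0$ we keep the term that measures anisotropy. This removes the need for a lower bound on the directional temperatures.
\end{enumerate}
We have not found these two observations in the literature. They yield an inequality with absolute constants, valid as soon as $\e f\le\frac14$. This last condition is propagated by a short level set argument which uses only mass, energy and entropy.

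The remaining ingredients are known, and we include their brief proofs. The ellipticity bound is a weak form of \cite[Proposition 4]{DV1}, see also \cite{Bag}. The level set method is that of De Giorgi and Stampacchia \cite{Sta}, which was applied to the LFD equation with soft potentials in \cite{ABDL2}. The comparison of quantum and classical entropies through $f/(1-\e f)$ is due to Borsoni \cite[Theorem 1]{Bor}, and weighted Csisz\'ar-Kullback inequalities like Lemma \ref{lem:CK} also appear in \cite{Bor}.

\subsection{Notations}
Integrals are over $\R^3$ in each variable. We write $\langle v\rangle^2=1+|v|^2$ and $\|f\|_{L^p_s}^p=\int|f|^p\langle v\rangle^s\dd v$. The space $H^1_s$ consists of the $f$ with $f,\nabla f\in L^2_s$. The relative entropy is
\[
\HH(f)=\int\big(\phi(f)-\phi(\M)\big)\dd v,\qquad \phi(x)=x\log x+\e^{-1}(1-\e x)\log(1-\e x).
\]
Note that
\begin{equation}\label{phi}
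\phi'(x)=\log\frac{x}{1-\e x},\qquad \phi''(x)=\frac1{x(1-\e x)},\qquad x\log x-x\le\phi(x)\le x\log x .
\end{equation}
Put $X=\nabla f/F$ on $\{F>0\}$ and $X=0$ elsewhere, so that $\nabla f=FX$ almost everywhere. For $\alpha\ge-2$ define
\begin{align*}
\D_\alpha(f)&=\frac12\iint FF_*\,|v-v_*|^{\alpha+2}\,|\Pi(v-v_*)(X-X_*)|^2\dd v\dd v_*,\\
\A_\alpha(f)&=\iint FF_*\,|v-v_*|^{\alpha+2}\,|\Pi(v-v_*)X|^2\dd v\dd v_*,\qquad I(f)=\int F|X|^2\dd v .
\end{align*}
Thus $\D_\g$ is the entropy production of \eqref{LFD} and $I$ is the quantum Fisher information.

\subsection{Main results}

\begin{hyp}\label{hyp}
The initial datum $f_0\ge0$ belongs to $L^\infty\cap L^1_{2+\g}$ and satisfies \eqref{moments}.
\end{hyp}

\begin{defi}\label{def}
A \emph{weak solution} is a distributional solution of \eqref{LFD}, weakly continuous in time, which satisfies $0\le f\le\e^{-1}$ and \eqref{moments} for all $t\ge0$, and
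\[
f\in L^\infty_{\rm loc}\big([0,\infty);L^1_{2+\g}\big)\cap L^2_{\rm loc}\big([0,\infty);H^1_{2+\g}\big).
\]
\end{defi}

Under Assumptions \ref{hyp}, such a solution exists whenever $\e\|f_0\|_\infty<1$, by Bagland's theorem \cite[Theorem 2.2]{Bag}. The solutions studied in \cite{ABL} are those given by that theorem.

\begin{theo}\label{main}
Let $f_0$ satisfy Assumptions \ref{hyp} and set $\lambda=\varrho E^{\g/2}$. There is $\e^\ddagger\in(0,\|f_0\|_\infty^{-1})$, depending only on $\varrho$, $E$ and $\|f_0\|_\infty$, such that for $0<\e\le\e^\ddagger$ every weak solution satisfies
\[
\HH(f(t))\le\frac{12\varrho}{e^{\lambda t}-1}\quad(t>0),\qquad
\|f(t)-\M\|_{L^1_2}\le 65\,\varrho\max(1,E)\,e^{-\lambda t/2}\quad(t\ge0).
\]
\end{theo}

\begin{rmq}\label{rmq:compare}
This contains \cite[Theorem 1.5]{ABL}. There, $f_0$ is bounded and lies in $L^1_{s}\cap L^2_k$, with $s=\max\{2+\frac{3\g}2,4-\g\}\ge2+\g$ and $k$ large. The conclusion is that, for $\e$ small enough, $\|f(t)-\M\|_{L^1_2}\le C_0e^{-\lambda_\star t}$ for every $\lambda_\star<\lambda_\g(\e)$, with $C_0$ independent of $\e$. The number $\lambda_\g(\e)$ is an explicit lower bound for the spectral gap of the linearized operator, and we check in Appendix \ref{app} that $\lambda_\g(\e)\le\lambda/48$. Our rate $\lambda/2$ is thus at least $24$ times larger. We do not claim that it is the exact gap, and we make no attempt to optimize $\e^\ddagger$.
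\end{rmq}

The change of unknown $f(t,v)=\varrho E^{-3/2}\tilde f(\lambda t,E^{-1/2}v)$ preserves \eqref{LFD}, with $\e$ replaced by $\e\varrho E^{-3/2}$, and divides $\HH$ by $\varrho$. \emph{From here until the appendix we therefore take $\varrho=E=1$.} The heart of the proof is the following inequality.

\begin{theo}\label{EEP}
Let $0<\e\le1$. Let $f\in L^1_{2+\g}\cap H^1_{\rm loc}$ satisfy \eqref{moments} and $0\le\e f\le\frac14$, with $I(f)$ and $\A_\g(f)$ finite. Then
\[
\D_\g(f)\ge\HH(f)+\tfrac1{12}\HH(f)^2 .
\]
\end{theo}

Apart from Sobolev's inequality, the only substantial result we quote in the proofs is the logarithmic Sobolev inequality of Gross \cite{Gro}. Let $0\le g\in L^1_2$ with $\sqrt g\in H^1$, let $\beta>0$ and $u\in\R^3$, and let $G$ be the multiple of $e^{-\beta|v-u|^2/2}$ with the same mass as $g$. Then
\begin{equation}\label{LSI}
2\beta\int g\log\frac gG\dd v\le\int g\,|\nabla\log g+\beta(v-u)|^2\dd v .
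\end{equation}

\subsection{Organization of the paper}
Section \ref{sec:cauchy} justifies the entropy identity for weak solutions and derives ellipticity from it. Section \ref{sec:bound} gives the pointwise bound. Theorem \ref{EEP} is proved in Section \ref{sec:EEP}, and Theorem \ref{main} in Section \ref{sec:conv}. Appendix \ref{app} contains two estimates on $\M$ and the comparison of rates.

\section{Cauchy theory}\label{sec:cauchy}

\subsection{The entropy identity}
Let $a_\alpha(z)=|z|^{\alpha+2}\Pi(z)$, so that $\nabla\cdot a_\alpha=-2|z|^\alpha z$ and $\sum_{i,j}\partial_i\partial_j(a_\alpha)_{ij}=-2(\alpha+3)|z|^\alpha$. Equation \eqref{LFD} reads
\[
\partial_tf=\nabla\cdot(\bm\Sigma\nabla f-\bm b\,F),\qquad \bm\Sigma=a_\g*F,\qquad \bm b=(\nabla\cdot a_\g)*f .
\]
We set $\bm c=-\nabla\cdot\bm b=2(\g+3)\,|\cdot|^\g*f$. By Jensen's inequality and \eqref{moments},
\begin{equation}\label{c}
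0\le \bm c(v)\le8\,(|v|^2+3)^{1/2},\qquad\text{hence}\qquad \int\bm c^2f\dd v\le400 .
\end{equation}

\begin{lem}\label{lem:expand}
Let $\alpha\in[0,1]$ and let $f\in H^1_{\rm loc}$ satisfy \eqref{moments} and $0\le f\le\e^{-1}$. If $\A_\alpha(f)<\infty$, then
\[
\D_\alpha(f)=\A_\alpha(f)-2(\alpha+3)\iint|v-v_*|^\alpha ff_*\dd v\dd v_* .
\]
\end{lem}

\begin{proof}
Expanding the square gives $\D_\alpha=\A_\alpha-\iint a_\alpha(v-v_*)\nabla f\cdot\nabla f_*\dd v\dd v_*$. The last integral converges absolutely, by the Cauchy-Schwarz inequality and $\A_\alpha<\infty$. Insert $\chi(v/R)\chi(v_*/R)$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and integrate by parts in $v$ and in $v_*$. Since $|v-v_*|\le CR$ on the support, the new integrand is bounded by $C|v-v_*|^\alpha ff_*$. It tends to $2(\alpha+3)|v-v_*|^\alpha ff_*$ as $R\to\infty$, and dominated convergence applies.
\end{proof}

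\begin{lem}\label{lem:chain}
Let $f$ be a weak solution. Let $\Phi$ be convex, $C^1$ and piecewise $C^2$ on $[0,\e^{-1}]$, with $\Phi''$ bounded and $\Phi(0)=0$. Then $t\mapsto\int\Phi(f)\dd v$ is locally absolutely continuous on $[0,\infty)$, and
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\int\Phi(f)\dd v+\int\Phi''(f)\,\bm\Sigma\nabla f\cdot\nabla f\dd v=\int\bm c\,\Gamma(f)\dd v,
\end{equation}
where $\Gamma(x)=\int_0^x\Phi''(y)\,y(1-\e y)\dd y$. Moreover $\A_\g(f(t))<\infty$ for almost every $t$, and
\begin{equation}\label{Hthm}
\int\phi(f(t))\dd v+\int_0^t\D_\g(f(s))\dd s=\int\phi(f_0)\dd v,\qquad t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
By conservation of mass we may assume $\Phi'(0)=0$. Let $V=H^1_{2+\g}$. On bounded time intervals $|\bm\Sigma|+|\bm b|\le C\langle v\rangle^{2+\g}$, so $\partial_tf\in L^2_{\rm loc}(V')$, while $f$ and $\Phi'(f)$ lie in $L^2_{\rm loc}(V)$. The usual mollification in time therefore allows $\Phi'(f)$ as a test function. Since $\Phi''(f)F\nabla f=\nabla\Gamma(f)$, one integration by parts gives \eqref{chain}.

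Now integrate \eqref{chain} in time, with $\Phi'(x)=\log\frac{x+\delta}{1-\e x+\delta}$ and $0<\delta<1$. As $\delta\downarrow0$ we have $\Phi''\uparrow\phi''$, $\Gamma(x)\uparrow x$ and $\Phi\to\phi$, with $|\Phi(x)|\le C_\e\, x(1+|\log x|)$. The function $f|\log f|$ is integrable, because $f$ is bounded and
\begin{equation}\label{logminus}
f\log^-f\le |v|^2f+e^{-|v|^2/2}
\end{equation}
(distinguish whether $f\ge e^{-|v|^2}$ or not). By monotone and dominated convergence,
\[
\int\phi(f(t))\dd v+\int_0^t\A_\g(f(s))\dd s=\int\phi(f_0)\dd v+\int_0^t\!\!\int\bm c\,f\dd v\dd s<\infty .
\]
Lemma \ref{lem:expand} turns this into \eqref{Hthm}.
\end{proof}

\subsection{Uniform ellipticity}
From now on $B=\max(1,\|f_0\|_\infty)$.

\begin{lem}\label{lem:ell}
There are $N\ge B$ and $K>0$, depending only on $B$, such that for $\e\le1/(2N)$ every weak solution satisfies $\bm\Sigma(t,v)\ge K\,\Id$ for all $t\ge0$ and $v\in\R^3$.
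\end{lem}

\begin{proof}
By \eqref{phi} and \eqref{Hthm}, $\int f\log f\dd v\le1+\log B$. With \eqref{logminus} this gives $\int f\log^+f\dd v\le20+\log B$. Define $N$ by $\log N=4(20+\log B)$. The set $\{f>N\}$ then carries $f$-mass at most $\frac14$, and the set $\{|w|>4\}$ carries at most $\frac3{16}$.

Fix $v$ and a unit vector $\xi$. The points of the ball $\{|w|\le4\}$ within distance $r$ of the line $v+\R\xi$ fill a volume at most $8\pi r^2$. Choose $r<1$ by $8\pi r^2N=\frac1{16}$. Then the set
\[
\Omega=\{w:\ |w|\le4,\ f(w)\le N,\ \operatorname{dist}(w,v+\R\xi)>r\}
\]
carries $f$-mass at least $\frac12$. On $\Omega$ we have $F\ge f/2$ and
\[
a_\g(v-w)\xi\cdot\xi=|v-w|^\g\operatorname{dist}(w,v+\R\xi)^2\ge r^3 .
\]
So $K=r^3/4$ is suitable.
\end{proof}

\section{A pointwise bound}\label{sec:bound}

\begin{prop}\label{prop:Linfty}
There is $L_0$, depending only on $B$, such that for $\e\le1/(2N)$ every weak solution satisfies $\sup_{t\ge0}\|f(t)\|_\infty\le L_0$.
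\end{prop}

\begin{proof}
Let $L=\sup_{t\ge0}\|f(t)\|_\infty$, which is finite by the Pauli bound. For $\ell\ge B$ put
\[
\varphi=(f-\ell)_+,\qquad y(t)=\|\varphi(t)\|_{L^2},\qquad \mu(\ell)=\sup_{t\ge0}\big|\{f(t)>\ell\}\big|\le1 .
\]
Use \eqref{chain} with $\Phi(x)=\frac12(x-\ell)_+^2$, for which $\Gamma(f)\le f\varphi$. Lemma \ref{lem:ell} and \eqref{c} give
\[
\frac12\frac{\mathrm d}{\mathrm dt}y^2+K\|\nabla\varphi\|_{L^2}^2\le\Big(\int\bm c^2f\dd v\Big)^{1/2}\Big(\int f\varphi^2\dd v\Big)^{1/2}\le20\sqrt L\,y .
\]
By the inequalities of H\"older and Sobolev, $y^2\le\mu(\ell)^{2/3}\|\varphi\|_{L^6}^2\le\mu(\ell)^{2/3}\|\nabla\varphi\|^2_{L^2}$. So $y$ decreases whenever it exceeds $A\sqrt L\,\mu(\ell)^{2/3}$, where $A=20/K$. As $y(0)=0$, it never exceeds this value, and Chebyshev's inequality yields
\[
(\ell'-\ell)^2\mu(\ell')\le A^2L\,\mu(\ell)^{4/3},\qquad \ell'>\ell\ge B .
\]
For the levels $\ell_n=B+16A\sqrt L\,(1-2^{-n})$ this reads $\mu(\ell_{n+1})\le4^{n-3}\mu(\ell_n)^{4/3}$. By induction $\mu(\ell_n)\le4^{-3n}\to0$. Hence $L\le B+16A\sqrt L$, which implies $L\le L_0:=2B+256A^2$.
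\end{proof}

\section{Entropy and entropy production}\label{sec:EEP}

Let $f$ be as in Theorem \ref{EEP}, so that $\frac34f\le F\le f$. We omit it from the notation. Introduce the mean and the second moments of $F$,
\[
u=\frac{\int F\,v\dd v}{\int F\dd v},\qquad P=\int F\,(v-u)\otimes(v-u)\dd v,\qquad T=\operatorname{tr}P\ge\frac34\int f|v-u|^2\dd v\ge\frac94 .
\]
Choose the axes so that $P=\operatorname{diag}(P_1,P_2,P_3)$ with $0<P_1\le P_2\le P_3$, and let $I_j=\int FX_j^2\dd v$. An integration by parts gives $\int FX_j(v_j-u_j)\dd v=-1$. It follows that $P_jI_j\ge1$ and that
\begin{equation}\label{J}
J(\beta):=\int F\,|X+\beta(v-u)|^2\dd v=I-6\beta+\beta^2T,\qquad\beta\in\R .
\end{equation}
In particular $TI\ge9$. We shall compare both $\D_\g$ and $\HH$ with the single quantity
\[
\Delta=\sqrt{TI}-3\ge0 .
\]

\subsection{Maxwell potential case}

\begin{lem}\label{lem:maxwell}
One has $\D_0\ge4\Delta$.
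\end{lem}

\begin{proof}
Since $|z|^2\le1+|z|^{\g+2}$, we have $\A_0\le I+\A_\g<\infty$, so $\D_0=\A_0-6$ by Lemma \ref{lem:expand}. The matrix $a_0(z)=|z|^2\Id-z\otimes z$ is quadratic in $z$, whence
\[
a_0*F=\Big(\int F\dd v\Big)a_0(v-u)+T\,\Id-P\ge T\,\Id-P .
\]
Let $\theta=P_1+P_2=T-P_3$. Using $I_j\ge1/P_j$ and $1/P_1+1/P_2\ge4/\theta$, we get
\begin{align*}
\A_0\ge\sum_{j=1}^3(T-P_j)I_j&=\theta I+(P_3-P_1)I_1+(P_3-P_2)I_2\\
&\ge\theta I+\frac{4P_3}{\theta}-2=\theta I+\frac{4T}{\theta}-6\ge4\sqrt{TI}-6 .\qedhere
\end{align*}
\end{proof}

\subsection{Hard potential case}

\begin{lem}\label{lem:hard}
One has $\D_\g\ge4\Delta\,\big(\frac{9}{\Delta+6}\big)^{\g/2}$.
\end{lem}

\begin{proof}
We may assume $\Delta>0$. Let $Y=X+\frac3T(v-u)$. Since $\Pi(v-v_*)$ annihilates $v-v_*$, we can replace $X$ by $Y$ in $\D_{-2}$. As $\int F\dd v\le1$,
\[
\D_{-2}\le\frac12\iint FF_*|Y-Y_*|^2\dd v\dd v_*\le\int F|Y|^2\dd v=I-\frac9T=\frac{\Delta(\Delta+6)}T\le\frac49\,\Delta(\Delta+6).
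\]
H\"older's inequality gives $\D_0^{1+\g/2}\le\D_\g\,\D_{-2}^{\g/2}$, and we conclude with Lemma \ref{lem:maxwell}.
\end{proof}

\subsection{Link with the relative entropy}
Let $d(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y)\ge0$. If $G$ is any Maxwellian and $\mathcal N=G/(1+\e G)$, then $\phi'(\mathcal N)=\log G$ is a linear combination of $1$, $v$ and $|v|^2$. Since $f$ and $\M$ both satisfy \eqref{moments}, we obtain
\begin{equation}\label{bregman}
\HH=\int d(f,\mathcal N)\dd v-\int d(\M,\mathcal N)\dd v,\qquad\text{in particular}\qquad \HH=\int d(f,\M)\dd v\ge0 .
\end{equation}

\begin{lem}\label{lem:entropy}
One has $\HH\le2\Delta$ and $\HH\le\frac32\log I$.
\end{lem}

\begin{proof}
Let $g=f/(1-\e f)$. Then $\nabla\log g=X$ on $\{f>0\}$, and $g=F(1-\e f)^{-2}\le2F$. Take $\beta=\sqrt{I/T}$, so that $J(\beta)=2\beta\Delta$ by \eqref{J}, and let $G$ be as in \eqref{LSI}. The substitution $\tau=\phi'(x)$ in $d(f,\mathcal N)=\int_{\mathcal N}^f(\phi'(x)-\phi'(\mathcal N))\dd x$ gives
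\[
d(f,\mathcal N)=\int_{\log G}^{\log g}\frac{(\tau-\log G)\,e^\tau}{(1+\e e^\tau)^2}\dd\tau\le\int_{\log G}^{\log g}(\tau-\log G)\,e^\tau\dd\tau=g\log\frac gG-g+G .
\]
Hence, by \eqref{bregman} and \eqref{LSI},
\[
\HH\le\int g\log\frac gG\dd v\le\frac{2J(\beta)}{2\beta}=2\Delta .
\]

For the second bound, apply \eqref{LSI} to $f$ itself, with $u=0$ and $\beta=I/3$. Since $\int|\nabla f|^2/f\dd v\le I$, this gives Stam's inequality $\int f\log f\dd v\le\frac32\log\frac{I}{6\pi e}$. The Gaussian minimizes the classical entropy under \eqref{moments}, so $\int\M\log\M\dd v\ge-\frac32\log(2\pi e)$. By \eqref{phi}, $\HH\le1+\frac32\log(I/3)\le\frac32\log I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EEP}]
Suppose first that $\Delta\le3$. Lemmas \ref{lem:hard} and \ref{lem:entropy} give $\D_\g\ge4\Delta\ge2\HH$ and $\HH\le6$, which is enough.

Suppose now that $\Delta\ge3$. Then $3/\Delta\le9/(\Delta+6)\le1$, and since $\g\le1$, Lemma \ref{lem:hard} gives $\D_\g\ge12\sqrt{\Delta/3}$. Therefore
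\[
I=\frac{(\Delta+3)^2}{T}\le16\Big(\frac\Delta3\Big)^2\le\Big(\frac{\D_\g}6\Big)^4 .
\]
The second bound of Lemma \ref{lem:entropy} now yields $\D_\g\ge6e^{\HH/6}\ge\HH+\frac1{12}\HH^2$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

\begin{lem}\label{lem:CK}
If $\e\le1$ and $0\le f\le\e^{-1}$ satisfies \eqref{moments}, then $\|f-\M\|_{L^1_2}^2\le176\,\HH(f)$.
\end{lem}

\begin{proof}
Identity \eqref{bregman} holds for such $f$. Since $\phi''(x)\ge1/x$, Taylor's formula gives $d(f,\M)\ge(\M-f)_+^2/(2\M)$. As $f$ and $\M$ have the same mass and energy,
\[
\|f-\M\|_{L^1_2}=2\int(\M-f)_+\langle v\rangle^2\dd v\le2\,\big(2\HH(f)\big)^{1/2}\Big(\int\M\langle v\rangle^4\dd v\Big)^{1/2}.
\]
By Lemma \ref{lem:FD}, the last integral is at most $1+6+15=22$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\e^\ddagger=\min\{1/(2N),1/(4L_0)\}$ and $\e\le\e^\ddagger$. By Proposition \ref{prop:Linfty}, $\e f\le\frac14$ at all times. By Lemmas \ref{lem:chain} and \ref{lem:ell}, $K\,I(f(t))\le\A_\g(f(t))<\infty$ for almost every $t$. So Theorem \ref{EEP} applies, and by \eqref{Hthm} the nonincreasing, locally absolutely continuous function $h(t)=\HH(f(t))$ satisfies
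\[
h'\le-h-\tfrac1{12}h^2\qquad\text{almost everywhere.}
\]
While $h>0$, this means $(1/h)'\ge1/h+\frac1{12}$. Hence $h(t)\le12/(e^t-1)$ for all $t>0$.

For $t\ge\log2$, Lemma \ref{lem:CK} gives $\|f(t)-\M\|^2_{L^1_2}\le176\cdot24\,e^{-t}\le65^2e^{-t}$. For $t\le\log2$ we simply use $\|f(t)-\M\|_{L^1_2}\le8\le65\,e^{-t/2}$. Returning to the original variables multiplies this norm by at most $\varrho\max(1,E)$, which completes the proof.
\end{proof}

\appendix
\section{About Fermi-Dirac statistics}\label{app}

Here $\varrho$ and $E$ are again arbitrary.

\begin{lem}\label{lem:FD}
One has $1\le2b_\e E\le1+\e a_\e$ and $\int\M|v|^4\dd v\le15\varrho E^2$.
\end{lem}

\begin{proof}
Let $\mathfrak m=\M(1-\e\M)$. Multiply the identity $\nabla\M=-2b_\e v\,\mathfrak m$ by $v$ and by $|v|^2v$, and integrate:
\[
2b_\e\int\mathfrak m\,|v|^2\dd v=3\varrho,\qquad 2b_\e\int\mathfrak m\,|v|^4\dd v=15\varrho E .
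\]
The first claim follows from $\M/(1+\e a_\e)\le\mathfrak m\le\M$. For the second, note that $|v|^2$ and $1-\e\M$ both increase with $|v|$. They are therefore positively correlated under the probability measure proportional to $\M|v|^2\dd v$, that is,
\[
\frac{\int\M|v|^4\dd v}{3\varrho E}\le\frac{\int\mathfrak m\,|v|^4\dd v}{\int\mathfrak m\,|v|^2\dd v}=5E .\qedhere
\]
\end{proof}

It remains to check the inequality $\lambda_\g(\e)\le\lambda/48$ used in Remark \ref{rmq:compare}. The rate is defined in \cite[Proposition 5.4 and Theorem 5.6]{ABL} by
\[
\lambda_\g(\e)=\frac{\kappa_\e^2}{8}\Big(\frac{\g}{8eb_\e}\Big)^{\g/2}\,\nu\,\bigg(\frac{2b_\e}{3(1+\e a_\e)^4}-\frac{\e^2a_\e^3}{\varrho E}\Big(\frac{\pi}{3b_\e}\Big)^{3/2}\bigg),
\]
where $0<\kappa_\e\le1$ and
\[
\nu=\frac{\varrho^2E^2}{2(1+\e a_\e)\int v_1^2\,a_\e e^{-b_\e|v|^2}\dd v}\le\frac{\varrho E}{2(1+\e a_\e)} .
\]
The last inequality holds because $a_\e e^{-b_\e|v|^2}\ge\M$. Lemma \ref{lem:FD} gives $\g/(8eb_\e)\le E$ and $2b_\e\nu\le\varrho/2$. Dropping the negative term, we obtain $\lambda_\g(\e)\le\varrho E^{\g/2}/48$.

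\end{document}
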